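\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title[The smoothest average: a short proof]{The smoothest average for four and six derivatives: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the symmetric kernels $u:\{-n,\dots,n\}\to\mathbb{R}$ with total mass one and non-negative Fourier transform. For $m=4$ and $m=6$, Gait\'an, Garz\'on and Madrid found the least possible norm of $f\mapsto\nabla^m(u\ast f)$ on $\ell^2(\mathbb{Z})$ and the unique kernel attaining it. Their proof for $m=6$ rests on Lebedev's theory of Zolotarev polynomials. We give a short proof of both theorems, equality cases included, from Lagrange interpolation, Liouville's theorem and textbook formulas for Jacobi's functions. The same interpolation argument gives their relation between the orders $m$ and $2m$, and hence the case $m=3$ without a sign restriction.
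\end{abstract}

\maketitle

\section{Introduction}

Convolution with a kernel of total mass one replaces a function by a local average. Which kernel, at a given scale, makes this average as smooth as possible? Steinerberger \cite{Ste} raised this question on $\mathbb{R}^d$, and Kravitz and Steinerberger \cite{KS} formulated it on $\mathbb{Z}$. For $n\geq0$, let $\mathcal{F}_n$ be the set of symmetric kernels $u:\{-n,\dots,n\}\to\mathbb{R}$ with $\sum_j u(j)=1$, and let $\mathcal{F}_n^+$ consist of those for which $\widehat u(\xi)=\sum_j u(j)e^{-ij\xi}$ is non-negative. Writing $\nabla f(j)=f(j+1)-f(j)$, the problem is to minimize
\[
C_m(u)=\sup_{0\neq f\in\ell^2(\mathbb{Z})}\frac{\|\nabla^m(u\ast f)\|_{\ell^2(\mathbb{Z})}}{\|f\|_{\ell^2(\mathbb{Z})}}.
\]
It was solved in \cite{KS} for $C_1$ on $\mathcal{F}_n$ and for $C_2$ on $\mathcal{F}_n^+$, and by Richardson \cite{Ric} for $C_2$ on $\mathcal{F}_n$. Gait\'an, Garz\'on and Madrid \cite{GGM} were the first to treat higher orders. The purpose of this paper is to give a simpler proof of their results.

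Let $T_j$ be the Chebyshev polynomial of degree $j$. To a real polynomial $p$ of degree at most $n$ we associate the kernel
\begin{equation}\label{eq:kernel}
u_p(j)=u_p(-j)=\frac1\pi\int_{-1}^1p(x)T_j(x)\frac{dx}{\sqrt{1-x^2}},\qquad 0\leq j\leq n.
\end{equation}
The first of the two main theorems of \cite{GGM} concerns four derivatives.

\begin{theorem}[{\cite[Theorem 1.4]{GGM}}]\label{thm:four}
Let $N=n+2$ and $L(x)=\frac{1+\cos(\pi/N)}{2}(x+1)-1$. Every $u\in\mathcal{F}_n^+$ satisfies
\[
C_4(u)\geq\frac{64}{N^2}\tan^2\Big(\frac{\pi}{2N}\Big).
\]
Equality holds exactly when $u=u_S$, where
\[
S(x)=\frac{8}{N^2}\tan^2\Big(\frac{\pi}{2N}\Big)\frac{1+T_N(L(x))}{(1-x)^2}.
\]
\end{theorem}

The second involves Jacobi's functions $\sn,\cn,\dn$ of modulus $k\in(0,1)$. As usual, $K$ and $E$ are the complete elliptic integrals, $k'=\sqrt{1-k^2}$ and $K'=K(k')$. The theta functions are $\Theta_j(v)=\theta_j(\pi v/(2K),e^{-\pi K'/K})$, and $Z=\Theta_4'/\Theta_4$ is the zeta function. Given $N\geq3$, put $a=K/N$ and $h=\Theta_1\Theta_3$. The \emph{Zolotarev polynomial} $P_N$ is defined by
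\begin{equation}\label{eq:zolotarev}
P_N\Big(\frac{\cn(2a)\cn(2v)-1}{\cn(2v)-\cn(2a)}\Big)=\frac12\left[\Big(\frac{h(v+a)}{h(v-a)}\Big)^N+\Big(\frac{h(v-a)}{h(v+a)}\Big)^N\right].
\end{equation}
This is $Z2_N(\,\cdot\,,k,1)$ in the notation of \cite{GGM}.\footnote{The sign is fixed by $P_N(1)=1$, which is the normalization used in the statement and proof in \cite{GGM}. The formula displayed in \cite[Section 4.1]{GGM} has $h(a-v)$ in place of $h(v-a)$, and needs a factor $(-1)^N$ to agree with this normalization.} We do not take for granted that \eqref{eq:zolotarev} defines a polynomial; this is shown in the course of the proof.

\begin{theorem}[{\cite[Theorem 1.7]{GGM}}]\label{thm:six}
Let $N=n+3$. There is exactly one modulus $k=k_N\in(0,1)$ for which
\begin{equation}\label{eq:modulus}
\cn(2a)+2\sn(2a)Z(a)=1,\qquad a=K/N.
\end{equation}
With this modulus, every $u\in\mathcal{F}_n^+$ satisfies
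\begin{equation}\label{eq:six}
C_6(u)\geq\frac{144}{N^2}\Big(\frac{1-\cn(2a)}{\dn(2a)}\Big)^2.
\end{equation}
Equality holds exactly when $u=u_S$, where
\begin{equation}\label{eq:S6}
S(x)=\frac{9}{N^2}\Big(\frac{1-\cn(2a)}{\dn(2a)}\Big)^2\,\frac{1-P_N(x)}{(1-x)^3}.
\end{equation}
\end{theorem}

We deduce both theorems from one criterion. It asks for a polynomial of the form $\cos\psi$, and it needs information about the phase $\psi$ only at the two endpoints.

\begin{proposition}\label{prop:phase}
Let $m\geq1$, and let $P$ be a polynomial of degree at most $n+m$. Suppose that $P=\cos\psi$ on $[-1,1]$, where $\psi:[-1,1]\to\mathbb{R}$ is continuous and
\[
\psi(-1)\geq(n+1)\pi,\qquad \lim_{x\to1^-}\frac{\psi(x)^2}{(1-x)^m}=B\in(0,\infty).
\]
Then $C_{2m}(u)\geq2^{m+2}/B$ for every $u\in\mathcal{F}_n^+$. Equality holds exactly when $u=u_S$, where
\[
S(x)=\frac2B\,\frac{1-P(x)}{(1-x)^m}.
\]
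\end{proposition}

The main simplification concerns Theorem \ref{thm:six}. The proof in \cite{GGM} quotes from Lebedev \cite{Leb} the solution of a Pell--Abel equation $P_N^2-GV^2=1$, formulas for the roots of the quartic $G$ and for a critical point of $P_N$, and the value of a complete elliptic integral. It then finds the constant by comparing Taylor coefficients of $P_N$, $V$ and $G$. We use none of this. Instead, we move the origin of the variable $v$ to the point lying over $x=1$. Equation \eqref{eq:modulus} then says that the logarithmic derivative of the theta quotient in \eqref{eq:zolotarev} vanishes at the origin. By Liouville's theorem, that logarithmic derivative is a constant multiple of $1-x$. This identity, \eqref{eq:key} below, supplies the phase, the triple zero and the constant $B$ at once.

The interpolation argument behind Proposition \ref{prop:phase} also gives the relation between the orders $m$ and $2m$, without the Fej\'er--Riesz theorem or complex-valued kernels.

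\begin{theorem}[{\cite[Theorem 1.10]{GGM}}]\label{thm:double}
For $m\geq1$, the functional $C_m$ has a unique minimizer $u$ in $\mathcal{F}_n$. The kernel $u\ast u$ is the unique minimizer of $C_{2m}$ in $\mathcal{F}_{2n}^+$, and $C_{2m}(u\ast u)=C_m(u)^2$.
\end{theorem}

Taking $m=3$ and applying Theorem \ref{thm:six} with $2n$ in place of $n$, we obtain the case of three derivatives.

\begin{corollary}[{\cite[Theorem 1.12]{GGM}}]
Let $N=2n+3$, $k=k_N$ and $a=K/N$. Every $u\in\mathcal{F}_n$ satisfies
\[
C_3(u)\geq\frac{12}{N}\cdot\frac{1-\cn(2a)}{\dn(2a)}.
\]
The polynomial \eqref{eq:S6} is the square of a polynomial $R$ with $R(1)=1$, and equality holds exactly when $u=u_R$.
\end{corollary}

Several ingredients come from earlier work. The passage from kernels to polynomials is from \cite{KS}, and the extremizers were identified in \cite{GGM}. Using the signs of the Lagrange basis is a classical way to prove extremal properties of $T_n$; see \cite{Riv}. Formula \eqref{eq:zolotarev} goes back to Zolotarev \cite{Zol} (see also \cite{Leb,PS}), and comparing poles is the standard way to verify such formulas \cite{Akh}. After a change of variable, \eqref{eq:key} is the classical differential equation for $P_N$. The closest work on $P_N$ is that of Schiefermayr \cite{Sch}. From the proof of his Theorem 4 we take the observation that the total change of the argument is needed only modulo $2\pi$. His Theorem 6 gives the existence and uniqueness of $k_N$ by differentiation with respect to the modulus; the integral formula in Lemma \ref{lem:modulus} avoids that computation. What we contribute is the direct route through these ideas. The only facts about elliptic functions that we quote are those listed in Section \ref{sec:prelim}.

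\subsection{Organization of the paper}
Section \ref{sec:criterion} contains the interpolation argument and the proof of Proposition \ref{prop:phase}. Theorems \ref{thm:four}, \ref{thm:six} and \ref{thm:double} are proved in Sections \ref{sec:four}, \ref{sec:six} and \ref{sec:double}, which are independent of one another.

\section{A criterion for optimality and the case of two derivatives}\label{sec:criterion}

The substitution $x=\cos\xi$ in \eqref{eq:kernel} shows that $\widehat{u_p}(\xi)=p(\cos\xi)$. Thus $p\mapsto u_p$ is a bijection from the real polynomials of degree at most $n$ with $p(1)=1$ onto $\mathcal{F}_n$, and $u_p\in\mathcal{F}_n^+$ exactly when $p\geq0$ on $[-1,1]$. By Plancherel's theorem, $C_m(u)$ is the maximum modulus of the multiplier $(e^{i\xi}-1)^m\widehat u(\xi)$. Since $|e^{i\xi}-1|^2=2(1-\cos\xi)$, this reads
\begin{equation}\label{eq:norm}
C_m(u_p)=2^{m/2}\max_{x\in[-1,1]}(1-x)^{m/2}|p(x)|.
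\end{equation}

\begin{lemma}\label{lem:lagrange}
Let $u_S\in\mathcal{F}_n^+$ and $M=\max_{[-1,1]}(1-x)^mS(x)$. Suppose that $(1-x)^mS(x)$ takes the values $M,0,M,0,\dots$ at points $1>x_0>x_1>\dots>x_n\geq-1$. Then $C_{2m}(u)\geq2^mM$ for every $u\in\mathcal{F}_n^+$, with equality exactly when $u=u_S$.
\end{lemma}

\begin{proof}
By \eqref{eq:norm}, $C_{2m}(u_S)=2^mM$. Let $u_p\in\mathcal{F}_n^+$ satisfy $C_{2m}(u_p)\leq2^mM$. Then $0\leq(1-x)^mp(x)\leq M$ on $[-1,1]$, so $(-1)^j(S-p)(x_j)\geq0$ for all $j$. Lagrange interpolation gives
\[
0=(S-p)(1)=\sum_{j=0}^n(S-p)(x_j)\prod_{l\neq j}\frac{1-x_l}{x_j-x_l}.
\]
The $j$-th product is non-zero and has exactly $j$ negative factors. Hence all terms of the sum are non-negative, and so all of them vanish. Thus $S-p$ has $n+1$ zeros, and $p=S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phase}]
We have $\psi(1)=0$ and $1-P(x)\sim\frac12\psi(x)^2\sim\frac B2(1-x)^m$ as $x\to1^-$. So $S$ is a polynomial of degree at most $n$ with $S(1)=1$. On $[-1,1]$, the function $(1-x)^mS=\frac2B(1-\cos\psi)$ takes values in $[0,4/B]$. The intermediate value theorem gives, one after another, points $1>x_0>\dots>x_n\geq-1$ with $\psi(x_j)=(j+1)\pi$. Lemma \ref{lem:lagrange} now applies with $M=4/B$.
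\end{proof}

For example, take $m=1$, $P=T_{n+1}$ and $\psi(x)=(n+1)\arccos x$. Then $B=2(n+1)^2$, and we recover the sharp bound $C_2(u)\geq4/(n+1)^2$ on $\mathcal{F}_n^+$ from \cite{KS}.

\section{Case of four derivatives}\label{sec:four}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The map $L$ sends $[-1,1]$ increasingly onto $[-1,\cos(\pi/N)]$. Put $\psi(x)=N\arccos L(x)-\pi$, so that $\cos\psi=-T_N\circ L$ is a polynomial of degree $n+2$. We have $\psi(-1)=(n+1)\pi$, $\psi(1)=0$ and
\[
\psi'(1)=-N\,\frac{1+\cos(\pi/N)}{2\sin(\pi/N)}=-\frac N2\cot\Big(\frac{\pi}{2N}\Big).
\]
The theorem follows from Proposition \ref{prop:phase} with $m=2$ and $B=\psi'(1)^2$.
\end{proof}

\section{Case of six derivatives}\label{sec:six}

Throughout this section $N=n+3$ and $a=K/N$. We write
\[
s=\sn(2a),\qquad c=\cn(2a),\qquad d=\dn(2a).
\]
These numbers lie in $(0,1)$, because $0<2a<K$.

\subsection{Preliminaries: Jacobi's functions and the choice of modulus}\label{sec:prelim}
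Let $\Lambda$ be the lattice generated by $2K$ and $K+iK'$, and let
\[
g(v)=h(v+K)=\Theta_2(v)\Theta_4(v).
\]
We use the following standard facts; see \cite[\S\S19.2, 20.2, 22.2, 22.4--22.6, 22.10, 22.13, 22.16]{DLMF}.

\begin{enumerate}
\item[(J1)] The function $g$ is entire and even, and it is a constant multiple of $\Theta_4^2\cn$. Its zeros are simple and form the set $K+\Lambda$. For a constant $A\neq0$,
\[
g(v+2K)=-g(v),\qquad g(v+K+iK')=Ae^{-i\pi v/K}g(v).
\]
\item[(J2)] The function $\cn(2v)$ is even and $\Lambda$-periodic, and it takes each value twice modulo $\Lambda$, counting multiplicity. Also,
\[
\cn(v+2K)=-\cn v,\qquad \cn(it,k)=\frac1{\cn(t,k')},\qquad \cn v=1-\frac{v^2}2+O(v^4).
\]
\item[(J3)] We have $\sn^2+\cn^2=k^2\sn^2+\dn^2=1$ and
\[
\sn'=\cn\dn,\qquad\cn'=-\sn\dn,\qquad\dn'=-k^2\sn\cn,\qquad Z'=\dn^2-E/K.
\]
The function $\tau=\sn\dn/\cn$ satisfies $\tau(v)^2=(1-\cn(2v))/(1+\cn(2v))$.
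\item[(J4)] For real $v$, $\cn v=\cos\phi$, where $v=\int_0^\phi(1-k^2\sin^2\theta)^{-1/2}d\theta$. As $k$ goes from $0$ to $1$, $K$ increases from $\pi/2$ to $\infty$, $E$ strictly decreases from $\pi/2$ to $1$, and $\cn v\to1/\cosh v$.
\end{enumerate}

\begin{lemma}\label{lem:modulus}
For $0<k<1$,
\begin{equation}\label{eq:Phi}
\frac{c+2sZ(a)-1}{s}=\frac{g'(a)}{g(a)}=\int_0^{2K/N}\frac{\cn v}{1+\cn v}\,dv-\frac{2E}{N}.
\end{equation}
This quantity, which we call $\Phi_N(k)$, is strictly increasing in $k$ and has exactly one zero. Thus \eqref{eq:modulus} has a unique solution $k_N$, and $g'(a)=0$ when $k=k_N$.
\end{lemma}

\begin{proof}
By (J1) and (J3), $g'/g=2Z-\tau$ and $\tau(a)=(1-c)/s$. This is the first equality. Next, $\tau'=\dn^2-k^2\sn^2+\tau^2=2\dn^2-1+\tau^2$, and so
\[
\Big(\frac{g'}{g}\Big)'(v)=1-\tau(v)^2-\frac{2E}K=\frac{2\cn(2v)}{1+\cn(2v)}-\frac{2E}K.
\]
Since $g'(0)=0$, integration over $[0,a]$ gives the second equality.

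For fixed $v$, the angle $\phi$ in (J4) decreases as $k$ increases, and it lies in $[0,\pi/2)$ when $0\leq v<K$. Hence the integrand in \eqref{eq:Phi} is positive and increases with $k$. The interval of integration also grows, while $E$ strictly decreases. So the continuous function $\Phi_N$ is strictly increasing. As the integrand is at most $1/2$, we have $\Phi_N\leq(K-2E)/N<0$ for small $k$. Finally, by monotone convergence,
\[
\lim_{k\to1}\Phi_N(k)=\int_0^\infty\frac{dv}{1+\cosh v}-\frac2N=1-\frac2N>0.\qedhere
\]
\end{proof}

\subsection{The extremal polynomial and its phase}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Take $k=k_N$ from Lemma \ref{lem:modulus}, and set
\[
X(v)=\frac{1+c\cn(2v)}{c+\cn(2v)}=c+\frac{s^2}{c+\cn(2v)},\qquad \Omega(v)=\frac{g(v+a)}{g(v-a)}.
\]
When $v$ is replaced by $v+K$, formula \eqref{eq:zolotarev} becomes
\begin{equation}\label{eq:shifted}
P_N(X)=\tfrac12\big(\Omega^N+\Omega^{-N}\big).
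\end{equation}

Put $b=K-a$. The points $\pm b$ are distinct modulo $\Lambda$, since $0<2b<2K$. At $v=b$, the function $\cn(2v)=-\cn(2K-2v)$ has value $-c$ and derivative $-2sd$. By (J2), therefore, $X$ is even and $\Lambda$-periodic, its only poles modulo $\Lambda$ are simple poles at $\pm b$, and its residue at $b$ is $-s/(2d)$. By (J1), the only zero of $\Omega$ modulo $\Lambda$ is $b$, its only pole is $-b$, and both are simple. Moreover, (J1) gives $\Omega(0)=1$, $\Omega(-K)=-1$ and
\begin{equation}\label{eq:Omega}
\Omega(-v)=\frac1{\Omega(v)},\qquad\Omega(v+2K)=\Omega(v),\qquad\Omega(v+K+iK')=e^{-2\pi i/N}\Omega(v).
\end{equation}

\smallskip
\emph{Step 1: the polynomial.} By \eqref{eq:Omega}, the right-hand side of \eqref{eq:shifted} is even and $\Lambda$-periodic. Its poles are at $\pm b$ and have order $N$. Subtracting suitable multiples of $X^N,X^{N-1},\dots,X$ removes the pole at $b$, and by evenness also the pole at $-b$. What remains is constant, by Liouville's theorem. So \eqref{eq:shifted} defines a polynomial $P_N$ of degree $N$.

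\smallskip
\emph{Step 2: the logarithmic derivative.} We claim that
\begin{equation}\label{eq:key}
\frac{\Omega'}{\Omega}=\frac{2d}{s}\,(1-X).
\end{equation}
Both sides are even and $\Lambda$-periodic, their only poles are simple poles at $\pm b$, and both have residue $1$ at $b$. As in Step 1, their difference is constant. At $v=0$ the left-hand side is $2g'(a)/g(a)$, which is zero by Lemma \ref{lem:modulus}, and the right-hand side is zero because $X(0)=1$. This proves \eqref{eq:key}.

\smallskip
\emph{Step 3: the phase.} By (J2),
\begin{equation}\label{eq:Xit}
X(it)=\frac{c+y}{1+cy}=1-\frac{(1-c)(1-y)}{1+cy},\qquad y=\cn(2t,k').
\end{equation}
As $t$ runs over $[0,K']$, the number $y$ strictly decreases from $1$ to $-1$, and hence so does $X(it)$. Integrating \eqref{eq:key} along this segment, we get
\[
\Omega(it)=e^{i\varphi(t)},\qquad\varphi(t)=\frac{2d}{s}\int_0^t\big(1-X(ir)\big)\,dr.
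\]
Define the continuous function $\psi:[-1,1]\to\mathbb{R}$ by $\psi(X(it))=N\varphi(t)$. Then \eqref{eq:shifted} says that $P_N=\cos\psi$ on $[-1,1]$.

\smallskip
\emph{Step 4: the endpoints.} By \eqref{eq:Omega},
\[
e^{i\varphi(K')}=\Omega(iK')=e^{-2\pi i/N}\Omega(-K)=e^{i(\pi-2\pi/N)}.
\]
Since $\varphi(K')>0$, it follows that $\varphi(K')\geq\pi-2\pi/N$. That is, $\psi(-1)\geq(N-2)\pi=(n+1)\pi$.

At the other endpoint, \eqref{eq:Xit} gives $1-X(it)\sim\kappa t^2$ as $t\to0$, where $\kappa=2(1-c)/(1+c)$. Hence $\varphi(t)\sim2d\kappa t^3/(3s)$. Using $s^2=1-c^2$, we obtain
\[
B=\lim_{t\to0^+}\frac{N^2\varphi(t)^2}{(1-X(it))^3}=\frac{4N^2d^2}{9s^2\kappa}=\frac{2N^2}{9}\Big(\frac{d}{1-c}\Big)^2.
\]
Proposition \ref{prop:phase} with $m=3$ now gives \eqref{eq:six} and the extremizer \eqref{eq:S6}.
\end{proof}

We end the section with two remarks on the modulus, which the proofs do not use.

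\begin{remark}
Formula \eqref{eq:Phi} also yields the asymptotics in \cite[Remark 1.8]{GGM}. For fixed $k$ we have $N\Phi_N(k)\to K-2E$ as $N\to\infty$. The limit is strictly increasing in $k$ and has a single zero $k^*$. Since each $\Phi_N$ is increasing, $k_N\to k^*$. Hence $(1-c)/d\sim2a^2\sim2K(k^*)^2/N^2$, and the constant in \eqref{eq:six} is asymptotic to $576\,K(k^*)^4/N^6$.
\end{remark}

\begin{remark}
The case $n=1$ provides a check. Lemma \ref{lem:lagrange} applies to $S=(1+x)/2$ with $m=3$, $x_0=-1/2$ and $x_1=-1$, so the sharp constant is $27/4$. Here $2a=K/2$, which gives $d=\sqrt{k'}$ and $c=\sqrt{k'/(1+k')}$. Comparison with \eqref{eq:six} yields $1/\sqrt{k'}-1/\sqrt{1+k'}=\sqrt3/2$. Thus $k'=1/3$ and $k_4=2\sqrt2/3=0.942809\ldots$, in agreement with the numerical value in \cite{Sch}. The value $0.9332251$ tabulated for $k_4$ in \cite{GGM} is therefore inaccurate; this does not affect the theorems of that paper.
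\end{remark}

\section{Relation between the orders $m$ and $2m$}\label{sec:double}

We first obtain alternation points by Chebyshev's classical perturbation argument. The alternation of the square of the minimizer is used for uniqueness in \cite[Section 5]{GGM}; here it gives the whole theorem.

\begin{proof}[Proof of Theorem \ref{thm:double}]
The expression $\|p\|=\max_{[-1,1]}(1-x)^{m/2}|p(x)|$ is a norm on the real polynomials of degree at most $n$. It therefore attains a minimum $M>0$ on the hyperplane $p(1)=1$. Let $R$ be any minimizer, and let $\mathcal{E}\subset[-1,1)$ be the finite set where $(1-x)^{m/2}|R(x)|=M$.

Suppose that $R$ changes sign only $\nu<n$ times along $\mathcal{E}$. Choose points $z_1,\dots,z_\nu$, one strictly between each two consecutive points of $\mathcal{E}$ at which $R$ has opposite signs. For a suitable choice of sign, the polynomial $r(x)=\pm(1-x)\prod_l(x-z_l)$ satisfies $rR>0$ on $\mathcal{E}$. It has degree at most $n$ and vanishes at $1$. For all small $\varepsilon>0$ we have $|R-\varepsilon r|<|R|$ on a fixed neighborhood of $\mathcal{E}$, and outside that neighborhood $(1-x)^{m/2}|R|$ is bounded away from $M$. So $\|R-\varepsilon r\|<M$ for small $\varepsilon>0$, a contradiction.

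Hence $R$ has alternating signs at $n+1$ points of $\mathcal{E}$, with a zero between each two of them. Thus $(1-x)^mR^2$ takes the values $M^2,0,M^2,\dots,0,M^2$ at $2n+1$ successive points of $[-1,1)$. By Lemma \ref{lem:lagrange}, $u_{R^2}=u_R\ast u_R$ is the unique minimizer of $C_{2m}$ in $\mathcal{F}_{2n}^+$, and the minimum is $2^mM^2=C_m(u_R)^2$. In particular, $R^2$ does not depend on the choice of the minimizer $R$. Since $R(1)=1$, the minimizer is unique.
\end{proof}

\end{document}
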